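\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\E}{E}
\let\P\relax
\DeclareMathOperator{\P}{P}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Xh}{\hat X}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\e}{\epsilon}

\title{Universal Compressed Sensing at the Bayes Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A universal compressed sensing decoder must reconstruct a signal from random linear measurements without knowing the law of the source. Jalali and Poor showed that almost lossless universal recovery of a bounded $\psi^*$-mixing process is possible at every measurement rate above its upper information dimension. This leaves open what happens for other processes, at lower rates, and under noise that does not vanish.

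We construct one decoder that, given an arbitrarily small increase in rate, asymptotically matches the Bayes minimum mean squared error at every rate. This holds for every stationary source of finite variance and every centered i.i.d.\ noise of finite variance and finite differential entropy. The decoder knows neither law. We also show that a logarithmic form of minimum entropy pursuit recovers every ergodic source of finite variance at all rates above its \emph{lower information dimension rate}. This quantity can be $0$ when the upper information dimension is $1$, and a strong converse shows that it is the exact threshold for noise-stable recovery. Without noise, Bayes optimality and the strong converse persist for $\psi^*$-mixing sources whose local dimensions exist. They fail for some memoryless sources, for which a decoder that knows the law needs one measurement while universal decoders need almost as many measurements as there are samples.
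\end{abstract}

\section{Introduction}

In compressed sensing (CS), a vector $X^n\in\R^n$ is observed through $Y^m=AX^n+Z^m$, where $A$ is a random $m\times n$ matrix and $Z^m$ is noise. If the law of $X^n$ is known, the best estimate in mean square is the posterior mean, and its error is the minimum mean squared error (MMSE). A \emph{universal} decoder must work without this law. In data compression, ignorance of the law of a stationary source asymptotically costs nothing. Whether the same is true in CS depends on two questions. Which rate $m/n$ does a universal decoder need to make the error vanish? When the error cannot vanish, can a universal decoder still match the posterior mean?

On the first question, Wu and Verd\'u \cite{WV} related the limits of non-universal CS of memoryless sources to R\'enyi's information dimension (ID). Following work based on Kolmogorov complexity \cite{JMB}, Jalali and Poor \cite{JP} defined the upper ID $\bar d_o(X)$ of a process and introduced minimum entropy pursuit (MEP). They proved that MEP recovers $\psi^*$-mixing processes on $[0,1]$, in probability, at rates above $\bar d_o(X)$. Rezagah et al.\ \cite{REJP} reached the rate-distortion dimension of an ergodic source using a good lossy code for that source. From universal lossy codes they also obtained a family of universal decoders, each tied to an operating point of the code. Geiger and Koch \cite{GK} identified the rate-distortion dimension with the ID rate. Gutman and \'Spiewak \cite{GS} proved a weak converse for $\psi^*$-mixing processes whose local dimensions exist. They record as open whether the theorem of \cite{JP} holds for all ergodic processes.

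Less is known about the second question. Zhu, Baron and Duarte \cite[Conjecture 1]{ZBD} conjectured that their universal estimator comes within a factor of two of the MMSE for bounded ergodic sources in Gaussian noise. Universal message passing has been studied numerically \cite{MZB}. Work on empirical Bayes regression, such as \cite{MSS,FSWW}, treats i.i.d.\ coordinates with an unknown marginal. We know of no earlier proof that a universal decoder attains the MMSE for general stationary sources.

This paper answers both questions with no mixing or boundedness assumption. Our main result, Theorem \ref{thm:bayes}, attains the MMSE itself, up to an arbitrarily small change of rate, with a decoder different from that of \cite{ZBD}. Theorems \ref{thm:mep} and \ref{thm:conv} determine the threshold for noise-stable recovery of every ergodic source and attain it universally. Theorem \ref{thm:price} shows that universality can have a price when the measurements are exact.

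Section \ref{sec:back} sets up the problem, and Section \ref{sec:over} outlines the arguments and their origins. Section \ref{sec:id} discusses the relevant notion of dimension. The decoders and theorems appear in Section \ref{sec:alg}, the proofs in Section \ref{sec:proofs}, and closing remarks in Section \ref{sec:conc}.

\section{Background}\label{sec:back}

\subsection{Notation}

For a vector $v$ of any length $k$, we write $|v|=\|v\|_2/\sqrt k$ for its root mean square. Let $[x]_b=2^{-b}\lfloor 2^bx\rfloor$, applied to vectors coordinatewise. The \emph{cube of level $b$} containing $x$ is $Q_b(x)=\{x':[x']_b=[x]_b\}$. The logarithm $\log$ and the entropy $H$ are in bits. Relative entropy $D$, mutual information $I$ and differential entropy $h$ are in nats. The variables $G_j,G_j'$ are standard normal and independent of each other and of everything else.

A \emph{source} is a real stationary process $X=\{X_i\}$ with $\E X_1^2<\infty$. For a source, $H([X_1]_b)<\infty$. The variables $|X^n|^2$ are uniformly integrable, since they are averages of identically distributed integrable variables.

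\subsection{Conditional empirical entropy}

As in \cite{JP}, $\hat H_k(u)$ denotes $H(U_{k+1}|U^k)$, where $U^{k+1}$ is a uniformly chosen cyclic window of $u\in\R^n$. It is non-increasing in $k$. The appendix proves that, for an alphabet $\mathcal U$ with $r$ letters and $k<n$,
\begin{equation}\label{eq:kraft}
\sum_{u\in\mathcal U^n}2^{-n\hat H_k(u)}\le r^k(n+1)^{r^{k+1}}.
\end{equation}

\subsection{Measurements and the Bayes benchmark}

The matrix $A$ has rows $a_1,\dots,a_m$ and is always independent of the source. It is \emph{Gaussian} if its entries are i.i.d.\ $\mathcal N(0,1/n)$. A \emph{decoder} is a Borel function of $(A,Y^m)$ and possibly of independent randomness.

In the \emph{standard model}, $X$, $A$ and $Z^m$ are independent. The $Z_j$ are i.i.d.\ with a fixed law of mean zero and variance $\sigma^2\in[0,\infty)$. The rows are i.i.d.\ and, for some $K$ not depending on $n$,
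\begin{equation}\label{eq:rows}
\E\langle a_1,v\rangle^2=|v|^2,\qquad \E\langle a_1,v\rangle^4\le K|v|^4\qquad(v\in\R^n).
\end{equation}
Gaussian matrices and matrices of independent random signs $\pm1/\sqrt n$ are examples. Define
\[
M_n(j;s)=\E\big|X^n-\E[X^n\mid a^j,\,Y^j+sG^j]\big|^2,\qquad M_n(j)=M_n(j;0).
\]
Thus $M_n(j)$ is the MMSE from $j$ measurements when both laws are known, and $M_n(j;s)$ is the MMSE after extra Gaussian noise of variance $s^2$ is added. It is non-increasing in $j$ and non-decreasing in $s$.

\section{Overview of results}\label{sec:over}

The analysis in \cite{JP} quantizes the source at a resolution that grows with $n$, and uses mixing to control the empirical entropy at that resolution. Our first decoder charges the \emph{logarithm} of the residual, as is customary in minimum description length methods \cite{BRY}. Its output then competes with every fixed resolution at once. The ergodic theorem suffices, and only the most favorable resolutions matter.

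The second decoder rests on prediction. Some model in a fixed countable family describes the measurements with small relative entropy per sample. By the chain rule, this model predicts most measurements almost as the true law does. Since each new row is an independent random direction, the two posterior means must then be close. Chain-rule bounds for averaged Bayes predictors are classical \cite{YB}, and Reeves and Pfister \cite{RP} related the MMSE to the information in one new measurement. We choose the model on held-out measurements, as in \cite{Ward}.

The converse and the noiseless results come from a bound on the distance between two independent posterior samples. The use of energy integrals in this problem, and the restriction of a $\psi^*$-mixing law to a good set, are due to Gutman and \'Spiewak \cite{GS}. We combine the bound with the Fourier method for projections of Kaufman \cite{Kauf} to show that, below the threshold, a little added noise destroys little information.

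\section{Lower ID rate of stationary processes}\label{sec:id}

Let $\bar H_b=\inf_k H([X^k]_b)/k$ be the entropy rate of the quantized source.

\begin{definition}[\cite{GK}]
The lower ID rate of $X$ is $d_*(X)=\liminf_{b\to\infty}\bar H_b/b$.
\end{definition}

The upper ID of \cite{JP} is $\bar d_o(X)=\lim_k\limsup_b H([X_{k+1}]_b|[X^k]_b)/b$. Since $\bar H_b\le H([X_{k+1}]_b|[X^k]_b)\le H([X_1]_0)+b$, we have
\[
d_*(X)\le\bar d_o(X)\le1.
\]
The first inequality can be far from tight, even within the class treated in \cite{JP}.

\begin{example}
Let $X$ be i.i.d.\ on $[0,1]$. Let the binary digits of $X_1$ in positions $(j-1)!<i\le j!$ be independent fair bits for even $j$, and let all other digits be zero. Taking $b=j!$ shows that $d_*(X)=0$, whereas $\bar d_o(X)=\limsup_b\bar H_b/b=1$.
\end{example}

\begin{example}
A Gaussian process whose spectral density is the indicator of a band occupying a fraction $w\in(0,1)$ of the frequencies is ergodic. It has $d_*(X)=w$ and $\bar d_o(X)=1$ \cite{GK}.
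\end{example}

Two of our noiseless statements concern the class studied in \cite{GS}. Let $\psi^*(g)$ be the supremum of $\P(E\cap F)/(\P(E)\P(F))$ over all $j$ and all non-null events $E\in\sigma(X_1^j)$, $F\in\sigma(X_{j+g}^\infty)$.

\begin{definition}
A source is \emph{regular} if $\psi^*(g)\to1$ and if, for every $k$, the law $\mu_k$ of $X^k$ has a local dimension
$\lim_{r\to0}\log\mu_k\{x':\|x'-x\|_2\le r\}/\log r$
at $\mu_k$-almost every $x$.
\end{definition}

Memoryless discrete-continuous mixtures are regular. For a regular source, the $\mu_k$-mean of the local dimension equals $\lim_bH([X^k]_b)/b$ \cite[Section 2]{GS}, so it is at least $kd_*(X)$. Applying the definition of $\psi^*$ to $F$ and to $F^c$ shows that a regular source is mixing. Hence every power of its shift is ergodic.

\begin{definition}
Let $V,C\ge1$, $\alpha\in(0,1]$ and $B\in\mathbb N\cup\{\infty\}$. A law $\mu$ on $\R^n$ is \emph{$(V,C,\alpha)$-spread to level $B$} if it is supported on $\{|x|\le V\}$ and $\mu(Q)\le C^n2^{-\alpha bn}$ for every cube $Q$ of integer level $0\le b\le B$.
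\end{definition}

\begin{lemma}\label{lem:spread}
Let $X$ be an ergodic source and $0<\alpha<d_*(X)$. There are integers $V,C$ with the following property. For every finite $B$ there are sets $S_n\subset\R^n$ with $\P(X^n\in S_n)\to1$ such that, for large $n$, the law of $X^n$ given $X^n\in S_n$ is $(V,C,\alpha)$-spread to level $B$. If $X$ is regular, this also holds with $B=\infty$.
\end{lemma}

\section{Universal CS algorithms}\label{sec:alg}

\subsection{Logarithmic minimum entropy pursuit}

Put $b_n=\lceil\log\log n\rceil$, $k_n=\lceil\sqrt{\log n}\,\rceil$ and $\mathcal U_n=2^{-b_n}\mathbb Z\cap[-b_n,b_n]$. Let $\eta_n\ge0$ be a noise allowance, equal to $0$ for exact measurements. \emph{Log-MEP} outputs a minimizer $\Xh^n$, over $u\in\mathcal U_n^n$, of
\[
\Phi(u)=2^{n\hat H_{k_n}(u)/m}\big(\eta_n+|Au-Y^m|\big).
\]
Equivalently, it minimizes $n\hat H_{k_n}(u)+m\log(\eta_n+|Au-Y^m|)$.

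\begin{theorem}\label{thm:mep}
Let $X$ be an ergodic source, let $A$ be Gaussian, and let $\liminf m_n/n\ge R>0$. The noise may depend arbitrarily on $X$ and $A$. With $\eta=\limsup\eta_n$, Log-MEP almost surely satisfies
\begin{equation}\label{eq:mep}
\limsup_{n\to\infty}\ \mathbf 1\{|Z^m|\le\eta_n\}\,|\Xh^n-X^n|\le16\inf_{b\ge1}2^{\bar H_b/R}\,(2^{-b}+\eta).
\end{equation}
If $R>d_*(X)$, the right side is zero for $\eta=0$ and tends to zero as $\eta\to0$.
\end{theorem}

\begin{remark}
Compared with \cite[Theorems 7--9]{JP}, mixing and boundedness are removed, $\bar d_o$ is lowered to $d_*$, and convergence is almost sure. Any known noise bound $\eta_n\to0$ is allowed, in place of $O((\log n)^{-r})$ with $r>1$ in our normalization. This answers the question recorded in \cite{GS} for ergodic sources. For a non-ergodic source, the theorem applies to almost every ergodic component.
\end{remark}

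No smaller rate allows recovery that is stable under noise, even if the law is known.

\begin{theorem}\label{thm:conv}
Let $X$ be an ergodic source, let $A$ be Gaussian, and let $\limsup m_n/n<d_*(X)$. There is $\e>0$ such that, for every $\sigma>0$ and every sequence of decoders in the standard model with $\mathcal N(0,\sigma^2)$ noise,
\[
\P(|\Xh^n-X^n|\le\e)\to0 .
\]
If $X$ is regular, this also holds for $\sigma=0$.
\end{theorem}

Here $\e$ does not depend on $\sigma$. The converse in \cite{GS} concludes only that the error does not tend to zero in probability.

\subsection{Validated posterior mean}

A \emph{model} is a tuple $\theta=(k,p,w,s,\gamma,V)$. Here $k$ and $V$ are positive integers, and $s,\gamma\in(0,1]$ are rational. The probability mass functions $p$ on $\mathbb Q^k$ and $w$ on $\mathbb Q$ have finite supports and rational values, and $p(0)>0$. Fix an enumeration of the countably many models, beginning with one that has $V=1$.

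Let $p^{(n)}$ be the law of the first $n$ symbols of a concatenation of independent blocks drawn from $p$. The prior $\pi_0$ of the model is $p^{(n)}$ conditioned on $\{|u|\le V\}$. Its noise density $g_\theta$ is the density of $w*\mathcal N(0,s^2)$.

Put $t=\lceil\sqrt n\rceil$ and $N=\lceil\log n\rceil$. Let $\Theta_n$ consist of those of the first $N$ models that have $V\le N$. The \emph{validated posterior mean} (VPM) decoder has three steps.
\begin{enumerate}
\item For each $\theta\in\Theta_n$, form $W_j=Y_j+sG_j$ and compute the mean $\bar U_j$ of the posterior
\[
\pi_j(u)\propto\pi_0(u)\prod_{i\le j}g_\theta\big(W_i-\langle a_i,u\rangle\big).
\]
\item With $\ell=\lfloor\gamma n\rfloor$, set $c_\theta=\ell^{-1}\sum_{j=m-2\ell}^{m-\ell-1}\bar U_j$ if $t\le\ell\le m/2$, and $c_\theta=0$ otherwise.
\item Output the $c_\theta$ that minimizes $\sum_{j>m-t}(Y_j-\langle a_j,c_\theta\rangle)^2$.
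\end{enumerate}
The only inputs are $A$ and $Y^m$. Write $\MSE_n(m)=\E|\Xh^n-X^n|^2$ for the error of VPM.

\begin{theorem}\label{thm:bayes}
Let $X$ be any source, not necessarily ergodic, observed in the standard model. For every $\delta\in(0,1)$,
\begin{equation}\label{eq:bayes}
\limsup_{n\to\infty}\ \max_{\delta n\le m\le n/\delta}\Big(\MSE_n(m)-M_n(m-\lfloor\delta n\rfloor;s)\Big)\le0
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $s>0$;
\item[(b)] $s=0$, and $Z_1$ has a density with finite differential entropy;
\item[(c)] $s=0$, there is no noise, $A$ is Gaussian, and $X$ is regular.
\end{enumerate}
\end{theorem}

Case (b) includes Gaussian noise of unknown positive variance. Case (c) is the noiseless setting of \cite{JP,GS}, now at all rates. Every decoder has error at least $M_n(m)$, so both bounds are tight in the following sense.

\begin{corollary}
In cases (b) and (c), for all $0<R_1<R_2<\infty$,
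\[
\frac1n\sum_{R_1n\le m\le R_2n}\big|\MSE_n(m)-M_n(m)\big|\to0 .
\]
If $M_n(\lfloor Rn\rfloor)\to M(R)$ for all $R>0$, then $\MSE_n(\lfloor Rn\rfloor)\to M(R)$ at every continuity point of $M$, and hence at all but countably many rates.
\end{corollary}

\begin{proof}
The sum over $m$ of $M_n(m-\lfloor\delta n\rfloor)-M_n(m)$ telescopes and is at most $\delta n\E X_1^2$. Both claims follow from \eqref{eq:bayes}, the bound $\MSE_n\ge M_n$ and monotonicity, on letting $\delta\to0$.
\end{proof}

\subsection{The price of universality without noise}

The local dimension hypothesis in Theorem \ref{thm:bayes}(c) cannot be dropped, whatever decoder is used. The same is true of the last sentence of Theorem \ref{thm:conv}.

\begin{theorem}\label{thm:price}
For every $d\in(0,1)$ there is a family of i.i.d.\ sources on $[0,1]$, each with $d_*=\bar d_o=d$, for which the following hold with noiseless Gaussian measurements.
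\begin{enumerate}
\item[(i)] For every member and every $n$, a decoder that knows the law recovers $X^n$ exactly, almost surely, from one measurement.
\item[(ii)] If $\limsup m_n/n<d$, there is $\e>0$ such that every sequence of decoders has $\P(|\Xh^n-X^n|\le\e)\to0$ for some member.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:mep}, the universal threshold for this family is exactly $d$, although each member has non-universal threshold $0$.

\section{Proofs}\label{sec:proofs}

We begin with two lemmas on spread laws. In both, $A$ is Gaussian and $X\in\R^n$ is independent of $A$, with a law $\mu$ that is $(V,C,\alpha)$-spread to level $B$. We assume $m\le\beta n$ with $0<\beta<\alpha$, and put $\kappa=(\alpha-\beta)/2$. All constants depend only on $V,C,\alpha,\beta$.

\begin{lemma}\label{lem:rep}
There is an integer constant $b_*\ge0$ with the following property. Let $0<\tau\le1$ and $\tau\ge2^{-B}$, let $Y=AX+\tau G'^m$, and let $X'$ be a conditionally independent copy of $X$ given $(A,Y)$. Then
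\begin{equation}\label{eq:rep}
\P(|X-X'|\le2^{-b})\le2^{-\kappa(b-b_*)n}\qquad\text{for integers }0\le b\le B.
\end{equation}
If $B>b_*$, every decoder satisfies
\begin{equation}\label{eq:fail}
\P(|\Xh-X|\le2^{-b_*-3})\le2^{-\kappa n/2}.
\end{equation}
If $B=\infty$, then \eqref{eq:fail} also holds for $\tau=0$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the $\mathcal N(0,\tau^2I_m)$ density, let $f$ be the density of $Y$ given $A$, and put
\[
\Gamma(y)=\iint_{|x-x'|\le2^{-b}}\varphi(y-Ax)\varphi(y-Ax')\,d\mu(x)\,d\mu(x').
\]
Since $\Gamma\le f^2$, the probability $P$ in \eqref{eq:rep} satisfies $P=\E\int\Gamma/f\le\E\int\sqrt\Gamma$. By the Cauchy--Schwarz inequality,
\[
P^2\le(8\pi V^2)^{m/2}\,\E\int\Gamma(y)\,e^{\|y\|_2^2/(8V^2)}dy .
\]
For fixed $x,x'$, the expectation and the integral factor over the rows. Let $\xi=\langle a_1,x\rangle+\tau G_1$ and $\xi'=\langle a_1,x'\rangle+\tau G_1'$. Each factor equals the density of $\xi-\xi'$ at zero times $\E[e^{\xi^2/(8V^2)}\mid\xi-\xi'=0]$. The conditional law of $\xi$ is centered normal with variance at most $2V^2$, so this expectation is at most $\sqrt2$. Hence
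\[
P^2\le(3V)^m\iint_{|x-x'|\le2^{-b}}\big(|x-x'|^2+2\tau^2\big)^{-m/2}d\mu(x)\,d\mu(x').
\]

The cubes of level $i$ that meet $\{x':|x'-x|\le2^{-i}\}$ lie in the concentric ball of twice the radius. That ball has volume at most $(2\sqrt{2\pi e}\,2^{-i})^n$, so there are at most $9^n$ such cubes. Thus the pairs with $|x-x'|\le2^{-i}$ have mass at most $(9C)^n2^{-\alpha in}$ for $i\le B$.

Assign each pair to the largest $i\in[b,B]$ with $|x-x'|\le2^{-i}$. If $B=\infty$, the diagonal is null and can be ignored. The integrand is at most $2^{(i+1)m}$, where for $i=B$ we use $\tau\ge2^{-B}$. Therefore
\[
P^2\le(54VC)^n\sum_{i\ge b}2^{-2\kappa in}\le\Big(\frac{54VC}{1-2^{-2\kappa}}\Big)^n2^{-2\kappa bn},
\]
which gives \eqref{eq:rep} for a suitable $b_*$.

For \eqref{eq:fail}, we may fix the decoder's own randomness. Conditional independence and Jensen's inequality give
\[
\P(|\Xh-X|<2^{-b_*-2})^2\le\P(|X-X'|\le2^{-b_*-1})\le2^{-\kappa n}.
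\]
If $B=\infty$, the resulting bound holds for all $\tau\in(0,1]$. Fatou's lemma extends it to $\tau=0$ for continuous decoders. By the theorems of Lusin and Tietze, any Borel decoder agrees with a continuous one at $(A,AX)$ with probability arbitrarily close to one.
\end{proof}

\begin{lemma}\label{lem:smooth}
If $B=\infty$, $n\ge4/\kappa$ and $0<s\le1$, then $I(G^m;AX+sG^m\mid A)\le C_1m\,s^{1/8}$ for a constant $C_1$.
\end{lemma}

\begin{proof}
Let $Y=AX+\tau G'^m$ and $W=Y+sG^m$. Mutual information is lower semicontinuous under weak convergence, so it suffices to bound $I(G^m;W|A)=I(G^m;A,W)$ uniformly in $\tau\in(0,1]$. By the chain rule, independence of the $G_j$, and symmetry among the rows,
\begin{align*}
I(G^m;W|A)&\le\sum_jI\big(G_j;W\mid A,(G_i)_{i\ne j}\big)\\
&=m\,I(G_m;W_m\mid A,Y^{m-1})=m\E[h(f_s)-h(f)].
\end{align*}
Here $f$ is the conditional density of $Y_m$ given $(A,Y^{m-1})$, and $f_s=f*\mathcal N(0,s^2)$.

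Let $X'$ be a conditionally independent copy of $X$ given $(a^{m-1},Y^{m-1})$. By \eqref{eq:rep}, $\P(|X-X'|\le2^{-b})\le16^{-(b-b_*)}$ for $b\ge b_*$. Hence $\E|X-X'|^{-2}=O(1)$. The row $a_m$ is independent of $(X,X')$, so the characteristic function $\hat f$ of $f$ satisfies
\[
\E\int|\omega||\hat f(\omega)|^2d\omega\le\E\int|\omega|e^{-\omega^2|X-X'|^2/2}d\omega=2\E|X-X'|^{-2}=O(1).
\]
Put $\Delta=|f-f_s|$. Plancherel's identity, with $|\hat f|\le1$ and $(1-e^{-s^2\omega^2/2})^2\le s|\omega|$, gives
\[
\E\int f_s^2\le\E\int f^2=O(1),\qquad\E\int\Delta^2=O(s).
\]
Also $\E\int(1+y^2)\Delta\le2V^2+5$.

Integrating the inequality $|1+\ln z|\le4z^{-1/4}+z$ shows that, for $u,v\ge0$,
\[
|u\ln u-v\ln v|\le6|u-v|^{3/4}+|u-v|(u+v).
\]
We apply this with $u=f(y)$ and $v=f_s(y)$. By Cauchy--Schwarz, $\E\int\Delta(f+f_s)=O(\sqrt s)$. By H\"older's inequality with exponents $8$, $2$ and $8/3$,
\[
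\E\int\Delta^{3/4}\le\Big(\E\int\Delta^2\Big)^{1/8}\Big(\E\int(1+y^2)\Delta\Big)^{1/2}\Big(\int(1+y^2)^{-4/3}\Big)^{3/8}=O(s^{1/8}).
\]
Thus $\E[h(f_s)-h(f)]=O(s^{1/8})$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:spread}}

Take an integer $V$ with $V^2>\E X_1^2$, so that $\P(|X^n|\le V)\to1$. Choose $b_0$ with $\bar H_b>\alpha b$ for all $b\ge b_0$. For finite $B$, let
\[
S_n=\{x:\ |x|\le V,\ \ \mu_n(Q_b(x))\le2^{-\alpha bn}\text{ for }b_0\le b\le B\}.
\]
The Shannon--McMillan--Breiman theorem for ergodic processes on a countable alphabet with finite marginal entropy \cite{Chung} gives $-n^{-1}\log\mu_n(Q_b(X^n))\to\bar H_b$ almost surely. Hence $\P(X^n\in S_n)\to1$. For large $n$, conditioning on $S_n$ at most doubles probabilities. The constant $C=2^{b_0+2}$ therefore works, since the required bound is trivial for $b<b_0$. It does not depend on $B$.

Now let $X$ be regular. Choose $g$ with $\psi^*(g)\le2$, and then $k$ with $kd_*(X)>\alpha(k+g)$. For $z\in\R^k$ put
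\[
\lambda(z)=\inf_{b\ge b_0}\frac{-\log\mu_k(Q_b(z))}{b}.
\]
The cube $Q_b(z)$ lies in the Euclidean ball of radius $\sqrt k2^{-b}$ about $z$. Thus, as $b_0\to\infty$, $\lambda(z)$ increases to at least the local dimension at $z$. By monotone convergence we can enlarge $b_0$ so that $\E\lambda(X^k)>\alpha(k+g)$.

For $x\in\R^n$, consider the blocks $z_i=x_{i(k+g)+1}^{i(k+g)+k}$ with $0\le i<\lfloor n/(k+g)\rfloor$. Let
\[
S_n=\Big\{x:|x|\le V,\ \sum_i\lambda(z_i)\ge\alpha n\Big\}.
\]
The ergodic theorem for the $(k+g)$-fold shift gives $\P(X^n\in S_n)\to1$. For $x\in S_n$ and $b\ge b_0$, repeated use of $\psi^*(g)\le2$ yields
\[
\mu_n(Q_b(x))\le2^n\prod_i\mu_k(Q_b(z_i))\le2^n2^{-\alpha bn}.
\]
Again $C=2^{b_0+2}$ works, now at all levels. \qed

\subsection{Proof of Theorem \ref{thm:mep}}

For fixed $v\ne0$, the variable $m|Av|^2/|v|^2$ is $\chi^2_m$. Chernoff's bound gives, for $0<\tau<1$,
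\begin{equation}\label{eq:chi}
\P(|Av|<\tau|v|)\le(\sqrt e\,\tau)^m,\qquad\P(|Av|>2|v|)\le e^{-m/2}.
\end{equation}
Condition on $X^n$. For each $u\in\mathcal U_n^n$, apply the first bound with $v=u-X^n$ and $\tau=\frac142^{-n\hat H_{k_n}(u)/m}$. For our parameters $r^{k_n+1}=n^{o(1)}$ in \eqref{eq:kraft}, so these probabilities sum to at most $(\sqrt e/4)^m2^{o(n)}$. By the Borel--Cantelli lemma, almost surely, for all large $n$,
\[
|u-X^n|\le4\cdot2^{n\hat H_{k_n}(u)/m}|A(u-X^n)|\qquad\text{for all }u\in\mathcal U_n^n .
\]
When $|Z^m|\le\eta_n$, the right side is at most $4\Phi(u)$. In that case
\begin{equation}\label{eq:cert}
|\Xh^n-X^n|\le4\min_u\Phi(u).
\end{equation}

Fix $b$. Let $U_i$ be $[X_i]_b$ clipped to $[-L,L]$, where the integer $L$ is so large that $\E(U_1-X_1)^2<4\cdot4^{-b}$. Then $U^n\in\mathcal U_n^n$ for large $n$. The ergodic theorem and the second bound in \eqref{eq:chi} show that, almost surely, $|A(U^n-X^n)|\le4\cdot2^{-b}$ for all large $n$.

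The process $U$ is ergodic, has a finite alphabet, and has entropy rate at most $\bar H_b$. For each fixed $k$ and large $n$, we have $\hat H_{k_n}(U^n)\le\hat H_k(U^n)$, and the right side tends to $H(U_{k+1}|U^k)$ almost surely. Letting $k\to\infty$ gives $\limsup\hat H_{k_n}(U^n)\le\bar H_b$. When $|Z^m|\le\eta_n$ and $n$ is large,
\[
\Phi(U^n)\le2^{n\hat H_{k_n}(U^n)/m}(2\eta_n+4\cdot2^{-b}).
\]
Together with \eqref{eq:cert}, this proves \eqref{eq:mep}. If $R>d_*(X)$, then $\bar H_b/R-b\to-\infty$ along a subsequence, which proves the last assertion. \qed

\subsection{Proof of Theorem \ref{thm:conv}}

Choose $\limsup m_n/n<\beta<\alpha<d_*(X)$. Take $V,C$ from Lemma \ref{lem:spread} and $b_*$ from Lemma \ref{lem:rep}, and put $\e=2^{-b_*-3}$. A decoder can add noise itself, so we may assume $\sigma\le1$. For $\sigma>0$, take a finite $B>b_*$ with $2^{-B}\le\sigma$. For a regular source and $\sigma=0$, take $B=\infty$. Applying \eqref{eq:fail} conditionally on $X^n\in S_n$ gives
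\[
\P(|\Xh^n-X^n|\le\e)\le\P(X^n\notin S_n)+2^{-\kappa n/2}\to0 .
\]
\qed

\subsection{Proof of Theorem \ref{thm:bayes}}

We first show that some fixed model gives a good estimate.

\begin{proposition}\label{prop:model}
Fix $\e>0$, $\delta\in(0,1)$, an integer $V\ge1$, and rationals $s,\gamma\in(0,1]$. There is a model $\theta$ with these values of $s,\gamma,V$ such that the following holds for all large $n$. For all $2\ell\le m\le n/\delta$ and all Borel sets $S\subset\{|x|\le V\}$ with $\P(X^n\in S)\ge1/2$,
\begin{equation}\label{eq:model}
\E\big[|X^n-c_\theta|^2;X^n\in S\big]\le\e+\min\Big\{M_n(m-2\ell;s),\ M_n(m-2\ell)+C_2\sqrt{J/\ell}\Big\}.
\end{equation}
Here $J=I(G^{m-\ell};W^{m-\ell}|A)$ is computed conditionally on $X^n\in S$, and $C_2$ depends only on $V,K,\sigma$.
\end{proposition}

\begin{proof}
Write $\tilde\P$ and $\tilde\E$ for probability and expectation given $X^n\in S$, and put $m'=m-\ell$. The conditioning does not affect the rows, the noise, or the $G_j$. Let $\rho\in(0,1)$ be a small number, to be chosen last.

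\emph{Step 1: choice of the model.} Let $q(x)=\mathrm{sign}(x)\min\{[\,|x|\,]_b,b\}$. This quantizer has a finite rational range containing $0$, and $|q(x)|\le|x|$. Put $U_i=q(X_i)$ and $T_j=q(Z_j)$, with $b$ so large that
\[
\E(X_1-U_1)^2+\E(Z_1-T_1)^2\le\rho^2s^2 .
\]
Choose $w$ rational, positive on the range of $q$, and close to the law of $T_1$. We can arrange that $D(\P_{T_1}\|w)\le\rho$, that its mean $\bar w$ satisfies $|\bar w|\le2\rho$, and that its second moment is at most $\sigma^2+1$.

If $p$ is positive on all $k$-blocks from the range of $q$, stationarity gives
\[
\frac1nD(\P_{U^n}\|p^{(n)})\to\frac1kD(\P_{U^k}\|p)+(\ln2)\Big(\frac{H(U^k)}k-\lim_{i\to\infty}\frac{H(U^i)}i\Big).
\]
Choose $k$ and then a rational $p$ so that this limit is less than $\rho$. This fixes $\theta$.

\emph{Step 2: total relative entropy.} Let $E$ be the indicator of $X^n\in S$. The average over $E$ of $D(\P_{U^n|E}\|p^{(n)})$ equals $D(\P_{U^n}\|p^{(n)})+I(U^n;E)$. Under $\tilde\P$ we have $|U^n|\le V$, and on this ball $\pi_0\ge p^{(n)}$. Thus, for large $n$,
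\[
D(\tilde\P_{U^n}\|\pi_0)\le2(\rho n+\ln2).
\]
Let $\P_\theta$ be the law under which $A$ has its true distribution, $U^n\sim\pi_0$ and $T_j\sim w$, all independently, and $W_j=\langle a_j,U^n\rangle+T_j+sG_j$. Apply data processing and the chain rule to $(A,U^n,T^{m'},W^{m'})$. Under $\tilde\P$, the conditional law of $W^{m'}$ given the other three is a mixture of normal laws with covariance $s^2I$. Convexity of $D$ therefore gives, for large $n$,
\begin{align}
\Lambda&:=D\big(\tilde\P_{A,W^{m'}}\,\big\|\,(\P_\theta)_{A,W^{m'}}\big)\nonumber\\
&\le2(\rho n+\ln2)+m\rho+\frac{m}{2s^2}\tilde\E\big(\langle a_1,X^n-U^n\rangle+Z_1-T_1\big)^2\nonumber\\
&\le2(\rho n+\ln2)+3m\rho\ \le\ 6\rho n/\delta.\label{eq:total}
\end{align}

\emph{Step 3: one measurement at a time.} We treat two choices of filtration together:
\[
\text{(I)}\ \ \mathcal F_j=\sigma(a^j,W^j),\qquad\text{(II)}\ \ \mathcal F_j=\sigma(a^j,W^j,G^j)=\sigma(a^j,Y^j,G^j).
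\]
Let $f_j$ be the $\tilde\P$-conditional density of $W_{j+1}$ given $\mathcal F_j$ and $a_{j+1}$. The model's predictive density is
\[
g_j(y)=\sum_u\pi_j(u)\,g_\theta(y-\langle a_{j+1},u\rangle).
\]
Put $D_j=\tilde\E D(f_j\|g_j)\ge0$. In case (I), the chain rule gives $\sum_{j<m'}D_j=\Lambda$. Passing to case (II) increases $D_j$ by
\[
I(W_{j+1};G^j\mid A,W^j)\le I(W_{j+1};G^{m'}\mid A,W^j),
\]
where we may condition on all of $A$ because the later rows are independent of the other variables. The right sides sum to $J$. Hence $\sum_{j<m'}D_j\le\Lambda+J$ in case (II).

\emph{Step 4: from prediction to estimation.} Let $\bar X_j=\tilde\E[X^n|\mathcal F_j]$ and $v_j=\bar X_j-\bar U_j$. The means of $f_j$ and $g_j$ differ by $\langle a_{j+1},v_j\rangle-\bar w$. By \eqref{eq:rows},
\[
\tilde\E\int y^2(f_j+g_j)\le L:=3V^2+3\sigma^2+5.
\]
For densities $f,g$, Cauchy--Schwarz and the inequality $\int(\sqrt f-\sqrt g)^2\le D(f\|g)$ give
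\[
\Big|\int y(f-g)\Big|^2\le2D(f\|g)\int y^2(f+g).
\]
It follows that $\tilde\E|\langle a_{j+1},v_j\rangle|\le2\rho+\sqrt{2LD_j}$.

H\"older's inequality $\E\xi^2\le(\E|\xi|)^{2/3}(\E\xi^4)^{1/3}$ and \eqref{eq:rows} give $|v|\le\sqrt K\E|\langle a_1,v\rangle|$ for fixed $v$. The vector $v_j$ is independent of $a_{j+1}$, and $|v_j|\le2V$. Therefore
\[
\tilde\E|v_j|^2\le2V\sqrt K\big(2\rho+\sqrt{2LD_j}\big)\le C_2\big(\rho+\sqrt{D_j}\big).
\]
Since $\bar U_j$ is $\mathcal F_j$-measurable, $\tilde\E|X^n-\bar U_j|^2=\tilde\E|X^n-\bar X_j|^2+\tilde\E|v_j|^2$. The first term is non-increasing in $j$. Averaging over $m-2\ell\le j<m'$ and using Jensen's inequality, we get
\[
\tilde\E|X^n-c_\theta|^2\le\tilde\E|X^n-\bar X_{m-2\ell}|^2+C_2\Big(\rho+\Big(\frac1\ell\sum_{j<m'}D_j\Big)^{1/2}\Big).
\]

Multiply by $\P(X^n\in S)$. Under $\tilde\P$, the estimate $\bar X_j$ is at least as good as $\E[X^n|\mathcal F_j]$. The first term thus contributes at most $M_n(m-2\ell;s)$ in case (I), and at most $M_n(m-2\ell)$ in case (II). Now use Step 3, \eqref{eq:total} and $n/\ell\to1/\gamma$. The constant $C_2$ does not depend on $\rho$, so a small enough $\rho$ gives \eqref{eq:model}.
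\end{proof}

\emph{Validation.} Condition on $X^n$ and all the $c_\theta$. These are independent of the last $t$ rows and noise samples. Put $v=X^n-c_\theta$. Up to a term that does not depend on $\theta$, the validation score divided by $t$ is
\[
L_\theta=\frac1t\sum_{j>m-t}\big(\langle a_j,v\rangle^2+2Z_j\langle a_j,v\rangle\big).
\]
It has conditional mean $|v|^2\le2|X^n|^2+2N^2$ and conditional variance at most $(K|v|^4+4\sigma^2|v|^2)/t$. The squared error of the selected estimate exceeds that of any other candidate by at most $2\sum_{\theta\in\Theta_n}\big|L_\theta-|X^n-c_\theta|^2\big|$. This sum has expectation $O(N^3/\sqrt t)=o(1)$. Every fixed model eventually lies in $\Theta_n$. Hence, for each $\theta$ and uniformly in $m\ge\delta n$,
\begin{equation}\label{eq:oracle}
\MSE_n(m)\le\E|X^n-c_\theta|^2+o(1).
\end{equation}

For the rest of the proof, fix $\e>0$ and a rational $\gamma\in(0,\delta/2]$. Then $2\ell\le\lfloor\delta n\rfloor\le m$.

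\emph{Cases (a) and (b).} Take $S=\{|x|\le V\}$. Outside $S$ we have $|X^n-c_\theta|\le2|X^n|$. By uniform integrability, we can fix $V$ so that $\P(X^n\in S)\ge1/2$ and $4\E[|X^n|^2;X^n\notin S]\le\e$ for all $n$.

In case (a), monotonicity lets us assume that $s\le1$ is rational. The first bound in \eqref{eq:model}, together with \eqref{eq:oracle}, shows that the left side of \eqref{eq:bayes} is at most $2\e$.

In case (b), the $G_j$ are independent of $(A,X^n)$, so
\[
J\le I(G^{m-\ell};W^{m-\ell}\mid A,X^n)\le m\big(h(Z_1+sG_1)-h(Z_1)\big).
\]
The difference of entropies tends to zero as $s\to0$. Indeed, it is nonnegative, the second moments converge, and relative entropy with respect to $\mathcal N(0,1)$ is lower semicontinuous. We can therefore choose the parameter $s$ of the model so that $C_2\sqrt{J/\ell}\le\e$ for large $n$. The second bound in \eqref{eq:model} then shows that the left side of \eqref{eq:bayes} is at most $3\e$.

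\emph{Case (c).} Write $d_*=d_*(X)$. First consider $\delta n\le m\le(d_*+\gamma/2)n$. If this range is nonempty, then $d_*>\gamma$. Put $\alpha=d_*-\gamma/4$ and $\beta=d_*-\gamma/3$, so that $m-\ell\le\beta n$ for large $n$. Take $V$ and $S=S_n$ from Lemma \ref{lem:spread} with $B=\infty$. Uniform integrability gives $\E[(|X^n|+V)^2;X^n\notin S_n]\to0$. Lemma \ref{lem:smooth} gives $J\le C_1ms^{1/8}$. Choosing $s$ small, we conclude as in case (b).

Next consider $m>(d_*+\gamma/2)n$, and put $R=d_*+\gamma/4$. Case (a), with $\gamma/4$ in place of $\delta$, gives
\[
\MSE_n(m)\le M_n(\lfloor Rn\rfloor;s)+o(1)
\]
for every $s>0$, uniformly over the remaining $m$. To bound the right side, apply Log-MEP with $\eta_n=2s$ to the first $\lfloor Rn\rfloor$ values $Y_j+sG_j$. Project its output onto a ball $\{|x|\le V\}$ with $V^2>\E X_1^2$. With probability tending to one, the noise bound holds and the projection does not increase the error. The squared error is at most $(|X^n|+V)^2$, so it is uniformly integrable. Theorem \ref{thm:mep} now gives
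\[
\limsup_nM_n(\lfloor Rn\rfloor;s)\le\Big(16\inf_b2^{\bar H_b/R}(2^{-b}+2s)\Big)^2 .
\]
This tends to zero as $s\to0$, so $\MSE_n(m)\to0$ uniformly in this range. Since $\e$ was arbitrary, the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:price}}

Put $r_0=0$ and $r_j=j!$ for $j\ge1$. Call the binary digits in positions $r_{j-1}<i\le r_j$ the $j$th block. A \emph{key} is a sequence $F$ of maps $F_j:\{0,1\}^{r_{j-1}}\to\{0,1\}^{r_j-r_{j-1}}$.

Given a key, generate each $X_i$ independently, block by block. Each block is independently \emph{free} with probability $d$ and \emph{forced} otherwise. A free block consists of fresh fair bits. A forced $j$th block equals $F_j$ applied to the preceding digits. Almost surely the expansion does not end in all ones, so its first $b$ digits are those of $[X_i]_b$.

Given which blocks are free, $[X_1]_b$ has conditional entropy $db$. Thus $db\le H([X_1]_b)\le db+j$ for $r_{j-1}<b\le r_j$. Hence $d_*=\bar d_o=d$ for every key.

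\emph{Part (i).} This is an instance of the principle that sets of small Hausdorff dimension need few measurements \cite{BGS}. We give a direct argument. Fix $n$ and $F$. Let $\mathcal D_j$ be the set of vectors in which every coordinate has its $j$th block equal to $F_j$ of the preceding digits, and has no later digits. It has $2^{nr_{j-1}}$ elements. Call $u\in\mathcal D_j$ \emph{consistent} if $|\langle a_1,u\rangle-Y_1|\le j2^{-r_j}$.

The probability that some consistent $u\in\mathcal D_j$ has $|u-X^n|>1/j$ is at most $2^{nr_{j-1}}j^22^{-r_j}$. This is summable in $j$, because $r_j=jr_{j-1}$ for $j\ge2$. On the other hand, all $n$ of the $j$th blocks are forced with probability $(1-d)^n$, independently over $j$. Almost surely this happens infinitely often. For such $j$, the vector $[X^n]_{r_j}$ lies in $\mathcal D_j$, and it is consistent once $j\ge\|a_1\|_1$.

Take the first consistent vector in each $\mathcal D_j$ that has one. Almost surely these vectors form an infinite sequence converging to $X^n$. Its limit defines the required Borel decoder.

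\emph{Part (ii).} Choose $\limsup m_n/n<\beta<\alpha<d$. Draw the key at random, with all values of all the $F_j$ independent and uniform. Let $E_n$ be the event that both of the following hold:
\begin{itemize}
\item for each $j\le n$, at least $\alpha n$ coordinates have a free $j$th block;
\item the $n$ prefixes of length $r_n$ are distinct.
\end{itemize}
Given all earlier blocks, two coordinates agree on the next block with probability at most $1-d/2$. With Hoeffding's inequality, this gives
\[
\P(E_n^c)\le ne^{-2(d-\alpha)^2n}+n^2(1-d/2)^n .
\]

We claim that $\P(E_n\cap\{X^n\in Q\})\le2^{-\alpha bn}$ for every cube $Q$ of level $b$. Condition on a pattern of free blocks that satisfies the first requirement. If $b\le r_n$, the cube prescribes at least $\alpha bn$ free digits, which proves the claim.

If $b>r_n$, we may assume that the prefixes of length $r_n$ prescribed by $Q$ are distinct, since otherwise the probability is zero. These prefixes occur with probability at most $2^{-\alpha r_nn}$. Given that they occur, each $F_j$ with $j>n$ is evaluated at distinct arguments and is independent of the earlier blocks. All later digits are therefore independent fair bits. The probability is at most $2^{-\alpha r_nn}2^{-(b-r_n)n}\le2^{-\alpha bn}$, as claimed.

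For large $n$, the law of $X^n$ given $E_n$ is thus $(1,2,\alpha)$-spread to level $\infty$. The event $E_n$ is independent of $A$. By \eqref{eq:fail} with $\tau=0$ and $\e=2^{-b_*-3}$, any sequence of decoders that does not depend on $F$ satisfies
\[
\E\big[\P(|\Xh^n-X^n|\le\e\mid F)\big]\le\P(E_n^c)+2^{-\kappa n/2}.
\]
The right side is summable in $n$. Hence the conditional probability tends to zero for almost every key. \qed

\section{Conclusions}\label{sec:conc}

When the noise has finite differential entropy, ignorance of a stationary source and of the noise law asymptotically costs nothing in the tradeoff between measurement rate and mean squared error. With Gaussian matrices, the threshold for noise-stable recovery of an ergodic source is its lower ID rate, and Log-MEP attains it. With exact measurements, universality is still free for regular sources, but it can raise the threshold from $0$ to any value below $1$ for other memoryless sources.

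The results are asymptotic and do not describe the error exactly at a phase transition. Both decoders search or sum over exponentially many vectors, and we make no claim about efficient implementation.

\appendices
\section{Counting sequences by empirical entropy}

There are at most $(n+1)^{r^{k+1}}$ cyclic empirical distributions of windows of length $k+1$. Fix one of them, $p$. Consider the Markov chain of order $k$ that has a uniform initial block and the transition probabilities of $p$, defined arbitrarily on contexts of probability zero. It gives each $u$ with empirical distribution $p$ the probability
\[
r^{-k}\prod_{i=k+1}^np(u_i|u_{i-k}^{i-1})\ge r^{-k}\prod_{i=1}^np(u_i|u_{i-k}^{i-1})=r^{-k}2^{-n\hat H_k(u)},
\]
where indices are cyclic. The sum of $2^{-n\hat H_k(u)}$ over these $u$ is therefore at most $r^k$. Summing over $p$ proves \eqref{eq:kraft}.

\end{document}
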